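\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Chaotic Autoparallel Orbits in Kerr Brans-Dicke Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Massive spinless test particles are studied in the Kerr Brans-Dicke geometry, with worldlines that are autoparallels either of the Levi-Civita connection or of the connection whose torsion is generated by the scalar field. For both connections we prove that bounded chaotic orbits exist for every non-zero subextremal spin, every non-zero scalar charge and every $\omega\ge0$. At fixed energy and angular momentum, any sequence of sufficiently large apsidal shifts is realised to within a bounded error, and no analytic analogue of Carter's constant exists. For equatorial orbits we also find the perihelion shift to second post-Newtonian order. This corrects the sign of the leading scalar contribution obtained earlier for the connection with torsion.
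\end{abstract}

\section{Introduction}

Orbital tests of gravitation rely on the regularity of test particle motion. In the Kerr geometry this regularity is guaranteed by Carter's constant \cite{carter}, which makes the geodesic equations integrable. A stable bounded orbit then has a definite mean perihelion shift, fixed by its constants of motion.

In the theory of Brans and Dicke \cite{brans} there are two natural laws of motion. A particle may follow autoparallels of the Levi-Civita connection, or those of a metric compatible connection with torsion $T^a=e^a\wedge d\Phi/2\Phi$, where $\Phi$ is the scalar field \cite{DT,DT2}. Cebeci, Dereli and Tucker \cite{CDT} compared these laws in McIntosh's rotating solution \cite{intosh}. They considered equatorial orbits and obtained approximate perihelion shifts by truncating the orbit equation at third order in $1/r$.

The Einstein frame form of this solution was rederived by Bogush and Gal'tsov \cite{BG}. Equatorial circular orbits and accretion discs have since been studied in this and related geometries \cite{SHK,KIPN,delice}. For other spacetimes there is a proof of meromorphic non-integrability for a Zipoy-Voorhees metric \cite{MPS}, a Melnikov criterion for horseshoes in small perturbations of Kerr \cite{xue}, and numerical evidence of chaos in a conformally Kerr metric \cite{luwu}. We know of no proof of chaos, or of non-integrability, for the Kerr Brans-Dicke geometry.

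In this note we prove both, for each law of motion and without assuming that the scalar charge or the spin is small. We use the saddle-centre criterion of Lerman, Grotta Ragazzo and Yagasaki \cite{lerman,ragazzo,yag}, whose relation to monodromy is discussed in \cite{MP,YY}. The difficulty is to verify this criterion when the variational equation has no known solution. We continue it analytically from unstable circular orbits to very distant stable ones. There it reduces to a comparison between weak field coefficients and integrals that extend from infinity to the ergosurface. The resulting theorem is stated at the end of Section 3.

\section{The equations of motion}

Let $M$ be the mass parameter and $l$ the angular momentum per unit mass, with $0<l<M$. We use geometrised units, normalise $\Phi$ to 1 at infinity, and choose the unit of length so that
$$M^2-l^2=1 .$$
The exterior region is $0<u<1$, where $u=1/(r-M)$. The solution is $g=\Phi^{-1}\bar g$, with
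$$
\bar g=-dt^2+(r^2+l^2)\sin^2\theta\,d\varphi^2+\frac{2Mr}{\Sigma}(dt-l\sin^2\theta\,d\varphi)^2
+\Sigma H\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
$$
$$
\Phi=\Big(\frac{1-u}{1+u}\Big)^{A/2},\qquad
H=\Big(\frac{1-u^2}{1-u^2\cos^2\theta}\Big)^{q},
$$
$\Sigma=r^2+l^2\cos^2\theta$ and $\Delta=r^2-2Mr+l^2=(1-u^2)/u^2$. The constant $A$ measures the scalar charge.

With the standard normalisation of $\omega$ one has $q=(2\omega+3)A^2/4$ (compare \cite{BG}). The exponent printed in \cite{CDT} is four times larger. We keep $q$ as an independent parameter. In either convention $\omega\ge0$ implies $q\ge3A^2/4$.

An autoparallel $C$ of the connection with torsion obeys $\hat\nabla_{\dot C}(\Phi^{1/2}\dot C)=-\mathrm{grad}\,\Phi^{1/2}$, where $\hat\nabla$ is the Levi-Civita connection \cite{CDT}. This is the Euler-Lagrange equation of $\int\Phi^{1/2}d\tau$. Both kinds of worldline are therefore geodesics of $W\bar g$, where
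$$
W=\Big(\frac{1+u}{1-u}\Big)^s,\qquad
s=\begin{cases}A/2&\text{(Levi-Civita)},\\ 0&\text{(torsion)}.\end{cases}
$$
For unit rest mass, energy $E$ and axial angular momentum $L$,
\begin{equation}
\Delta p_r^2+p_\theta^2=H\Big[\frac{((r^2+l^2)E-lL)^2}{\Delta}
-\Big(\frac{L}{\sin\theta}-lE\sin\theta\Big)^2-\Sigma W\Big].\label{shell}
\end{equation}
From now on a dot denotes $d/d\lambda$, where $W\Sigma H\,d\lambda$ is the proper time element of $W\bar g$. Thus $\dot r=\Delta p_r$ and $\dot\theta=p_\theta$. A prime denotes $d/du$.

Put $h=(1-u^2)^{q/2}$ and $G=(1-u^2)W$. On the equator (\ref{shell}) becomes
$$\dot u^2=F=h^2Q,\qquad Q=(1+Mu)P,$$
\begin{align}
P={}&E^2\big[(1+Mu)^3+l^2u^2(1+3Mu)\big]-4lMELu^3\nonumber\\
&-L^2u^2(1-Mu)-(1+Mu)G.\label{P}
\end{align}
For an orbit with apsides $u_a<u_p$, the azimuth swept between successive perihelia is exactly
\begin{equation}
\Delta\varphi=-\frac{\partial}{\partial L}\oint\frac{h\sqrt Q\,du}{u^2(1-u^2)}
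=2\int_{u_a}^{u_p}\frac{h\,(1+Mu)[L(1-Mu)+2lMEu]}{(1-u^2)\sqrt Q}\,du.\label{exact}
\end{equation}

We expand this by the radial action method \cite{DS}. Define
$$
\mu=M-s,\qquad D=2\mu(3M+s),
$$
$$
B=4M^3-M-sM^2-2Ms^2-\tfrac23s(s^2-1).
$$
Suppose that the Keplerian mass $\mu$ is positive, and let $|L|\to\infty$ with $e^2=1+(E^2-1)L^2/\mu^2$ fixed in $(0,1)$. After the substitution $u=v/L^2$, (\ref{exact}) is an integral round a fixed contour of a function analytic in $1/L$. Its expansion therefore converges for large $|L|$.

The Taylor coefficients of $K=(1-u^2)^{q-2}Q$ are
\begin{align*}
K_0&=E^2-1,\qquad K_1=2\mu+4MK_0,\\
K_2&=-L^2+D+(7M^2+1-q)K_0=:-\Lambda^2,\\
K_3&=-4lML+2B+2(2-q)\mu+O(L^{-1}),\\
K_4&=(M^2-2+q)L^2+O(L).
\end{align*}
Treating $K_3$ and $K_4$ as perturbations of the Kepler integral gives
$$
\frac1{2\pi}\oint\frac{\sqrt K}{u^2}du=\frac{K_1}{2\sqrt{-K_0}}-\Lambda+\frac{K_1K_3}{4\Lambda^3}
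+K_4\Big(\frac{3K_1^2}{16\Lambda^5}+\frac{K_0}{4\Lambda^3}\Big)+O(L^{-4}).
$$
Differentiating at fixed $E$, we find the shift $\varepsilon=|\Delta\varphi|-2\pi$ for both connections:
\begin{align}
\frac{\varepsilon}{2\pi}={}&\frac{D}{2L^2}-\frac{4lM\mu}{L^3}+\frac{(15M^2-q)(E^2-1)}{4L^2}\nonumber\\
&+\frac3{L^4}\Big[\frac{D^2}8+\mu B+\frac{\mu^2}4(3M^2+2-q)\Big]+O(L^{-5}).\label{shift}
\end{align}
With torsion, the leading scalar contribution to $\varepsilon$ is thus $-\pi q(2+e^2)/2p^2$, where $p=L^2/M$. The formula of \cite{CDT} gives $+\pi q(5+e^2)/p^2$ instead. The cubic truncation used there omits a term $-q/r^4$ of the orbit equation, which contributes at the same order.

To leave the equator, put $z=\theta-\pi/2$. To second order in $z$, $H=h^2(1+qu^2z^2)$ and the bracket in (\ref{shell}) is $Q/[u^2(1-u^2)]-\nu^2z^2$, where
$$\nu^2=L^2+l^2(W-E^2).$$
Small vertical displacements therefore obey
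\begin{equation}
\ddot z+Nz=0,\qquad N=h^2\Big(\nu^2-\frac{qQ}{1-u^2}\Big),\label{nve}
\end{equation}
or, with $u$ as the independent variable,
\begin{equation}
Fz''+\tfrac12F'z'+Nz=0.\label{ode}
\end{equation}
The coefficients of (\ref{ode}) are holomorphic in the disc $|u|<1$.

\section{The analysis of inclined orbits}

\paragraph{A criterion for chaos.}
Suppose that $F$ has a double zero $u_0$ and a simple zero $u_1$ in $(0,1)$, that $F>0$ between them, and that $F''(u_0)>0$ and $N(u_0)>0$. The circular orbit $u_0$ is then a saddle-centre of the geodesic Hamiltonian reduced at fixed $E$ and $L$. It has an equatorial homoclinic loop that turns at $u_1$.

We use the following theorem (\cite{lerman,ragazzo,yag}; see Sections 2.1 and 3 of \cite{YY} for this form). Let an analytic Hamiltonian system with two degrees of freedom have a saddle-centre with a homoclinic loop in an invariant canonical coordinate plane. Suppose that for some solution of the normal variational equation the quadratic transverse energy has different limits in the infinite past and future. Then every sufficiently small Lyapunov periodic orbit about the saddle-centre has a transverse homoclinic orbit in its energy level.

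Up to a change of time parameter, the normal variational equation is (\ref{nve}). Place $\lambda=0$ at the turning point, and let $y$ be the solution asymptotic to $\exp(i\sqrt{N(u_0)}\,\lambda)$ as $\lambda\to-\infty$. For a real solution $z$, the constant $|y\dot z-\dot yz|^2$ is the past limit of $\dot z^2+N(u_0)z^2$. Since $N$ is even in $\lambda$, the future limit is obtained by replacing $y(\lambda)$ with $y(-\lambda)$. Evaluated at $\lambda=0$, the two constants differ by $2z\dot z\,d|y|^2/d\lambda$. Hence the theorem applies if
\begin{equation}
\frac{d|y|^2}{d\lambda}\ne0\quad\text{at the turning point.}\label{crit}
\end{equation}
We shall find such a loop whenever $s=0$ and $q\ne0$, and whenever $s\ne0$ and $q\ge3s^2$. We first assume $s\le1$, so that $\mu>0$.

\paragraph{Retrograde circular orbits.}
Let $f=1-2M/r$ and $\bar g_{\varphi\varphi}=r^2+l^2+2Ml^2/r$. A circle with angular velocity $\Omega$ is a geodesic when
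$$
\partial_r(WV)=0,\qquad V=f+\frac{4Ml}{r}\Omega-\bar g_{\varphi\varphi}\Omega^2,
$$
and it is timelike when $V>0$. For $r\ge3M$ both $Wf$ and $W\bar g_{\varphi\varphi}$ have positive $r$-derivative. Indeed $\partial_r\ln W=-2s/\Delta>-2M/\Delta$, while $\partial_r\ln f>2M/\Delta$ and
$$
\tfrac12\Delta\,\partial_r\bar g_{\varphi\varphi}-M\bar g_{\varphi\varphi}
=r^2(r-3M)+l^2\Big(r-2M-\frac{Ml^2}{r^2}\Big)>0 .
$$
So the quadratic $\partial_r(WV)$ has a unique negative root $\Omega(r)$, which is analytic in $r$. We label this family of orbits by $u=u_0$. Where it is timelike it has $L<0$.

At large radii $\Omega^2\sim\mu/r^3$, so $E\to1$ and $L^2u_0\to\mu$. The equations $Q=Q'=0$ then give
\begin{equation}
E^2=1-\mu^2L^{-2}+o(L^{-2}),\qquad L^2u_0=\mu+O(L^{-2}).\label{far}
\end{equation}
The family is null at the retrograde Kerr photon orbit, where $V=\partial_rV=0$ and $r>3M$. As the outermost null member is approached $E\to+\infty$, because $\partial_t$ is timelike there. Hence there is a first value $u_m$ at which $E=1$, and $0<E<1$ for $0<u_0<u_m$.

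In this range $P(0)<0<P(1)$. The second inequality follows from
$$P(1)=(1+M)\big(4M^2E^2-G(1)\big)+4lME|L|+(M-1)L^2 .$$
If $s<1$ then $G(1)=0$. If $s=1$ then $G(1)=4$, and
$$E^2\ge Wf\ge (Wf)|_{r=3M}=\frac{2M+1}{3(2M-1)}>\frac1{M^2}.$$

We claim that $P$ has exactly three zeros in $(0,1)$, counted with multiplicity. From $G'''=8s(s^2-1)W/(1-u^2)^2$ one obtains
$$
P''''=\frac{16s(1-s^2)W}{(1-u^2)^3}\big[s+2M+(2+Ms)u\big].
$$
There are three cases.

i. If $s=0$ or $s=\pm1$, then $P$ is a cubic.

ii. If $0<|s|<1$, the bracket is positive on $[0,1]$. By Rolle's theorem $P$ has at most four zeros in $(0,1)$.

iii. If $s<-1$, then $P$ has at most five zeros in $(-1,1)$. One of them is negative, since $P\to+\infty$ as $u\to-1$.

\noindent The number of zeros in $(0,1)$ is thus at most four. It is odd and includes the double zero $u_0$, which proves the claim.

The third zero $u_1$ is a simple zero of $P/(u-u_0)^2$. It is therefore analytic in $u_0$ throughout $(0,u_m)$, even where $u_1=u_0$.

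As $u_0\to u_m$ we have $P(0)\to0$ and $P'(0)\to2\mu$, so $u_1\to0$. Also $\nu^2>0$ at $u_m$. This is clear for $s\ge0$. For $s<0$ it holds because $L^2>l^2$: otherwise (\ref{P}), with $E=1$ and $G\le1$, would give $P>0$ on $(0,1)$. Every $u_0$ slightly below $u_m$ therefore gives a saddle-centre with a loop.

\paragraph{Continuation to large radii.}
Let $\mathcal T(u_0)$ be the trace of the monodromy of (\ref{ode}) along a contour that surrounds the segment joining $u_0$ to $u_1$ and no other zero of $F$. The contour can be held fixed under small changes of $u_0$. So $\mathcal T$ is analytic on all of $(0,u_m)$.

Suppose $u_1\ne u_0$. The exponents at $u_0$ are $\pm\kappa$, with $\kappa^2=-2\nu^2/Q''$ evaluated there. If $2\kappa\notin\mathbb Z$ there are Frobenius solutions $y_\pm$, and
$$Y=y_+y_-$$
is holomorphic and non-zero at $u_0$. At $u_1$ there are solutions $z_e$ and $z_o$ with exponents $0$ and $\frac12$. Write $y_\pm=a_\pm z_e+b_\pm z_o$. The local monodromies are $\mathrm{diag}(e^{2\pi i\kappa},e^{-2\pi i\kappa})$ and $\mathrm{diag}(1,-1)$ in the respective bases. The trace of their product is
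\begin{equation}
\mathcal T=2i\sin(2\pi\kappa)\,\frac{a_+b_-+a_-b_+}{a_+b_--a_-b_+}.\label{trace}
\end{equation}
Thus $\mathcal T=0$ exactly when $Y$ is a linear combination of $z_e^2$ and $z_o^2$.

On a loop, $\kappa$ is imaginary, $Y$ is a multiple of $|y|^2$, and $z_e$, $z_o$ are even and odd in $\lambda$. There (\ref{crit}) is equivalent to $\mathcal T\ne0$. By analyticity it suffices to show that $\mathcal T$ is not identically zero.

Assume, then, that $\mathcal T\equiv0$, and let $u_0\to0$. We compute $Y''/Y$ at $u_0$ in two ways, to first order in
$$\eta=4lM/L .$$

\paragraph{The calculation at the circular orbit.}
By (\ref{P}) and (\ref{far}),
\begin{align*}
Q={}&E^2-1+\big(2\mu+O(\eta^2)\big)u+\big(D-L^2+O(\eta^2)\big)u^2\\
&-\big(\eta L^2+O(1)\big)u^3+O(L^2u^4).
\end{align*}
At $u_0$ we have $\nu^2=L^2+O(\eta^2)$, and so
$$d:=\nu^2+\tfrac12Q''=D-3\mu\eta+O(\eta^2).$$
This is non-zero for small $\eta\ne0$, even if $D=0$. Since $\kappa^2=\nu^2/(\nu^2-d)$ is close to 1 but different from 1, formula (\ref{trace}) applies.

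Any product of two solutions of (\ref{ode}) satisfies
$$FY'''+\tfrac32F'Y''+(\tfrac12F''+4N)Y'+2N'Y=0 .$$
At $u_0$ this equation and its derivative read
\begin{align*}
(\tfrac12F''+4N)Y'+2N'Y&=0,\\
(2F''+4N)Y''+(\tfrac12F'''+6N')Y'+2N''Y&=0 .
\end{align*}
Using $Q=Q'=0$ and $W=1+2su+2s^2u^2+\cdots$, the coefficients are
\begin{align*}
\tfrac12F''+4N&=3L^2+O(1), & N'&=2(l^2s-q\mu)+O(\eta^2),\\
2F''+4N&=4d+O(\eta^2), & N''&=4l^2s^2-2qd+O(\eta^2),
\end{align*}
and $F'''=-6\eta L^2+O(1)$. Eliminating $Y'$ gives
\begin{equation}
d\,\Big(q-\frac{Y''}{Y}\Big)=2l^2s^2+\eta(l^2s-q\mu)+O(\eta^2).\label{local}
\end{equation}

\paragraph{The calculation from the ergosurface.}
Uniformly on compact subsets of the unit disc, $\nu^2/L^2=1+O(\eta^2)$ and
$$Q/L^2=-u^2S+O(\eta^2),\qquad S=(1+Mu)(1-Mu+\eta u).$$
Hence $u_1$ tends to $1/M$, the position of the equatorial ergosurface. This point is inside the disc because $l\ne0$. If we drop the $O(\eta^2)$ terms and put $z=w/u$, equation (\ref{ode}) becomes
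\begin{equation}
w'=\frac{u\,\zeta}{h\sqrt S},\qquad \zeta'=-\frac{\eta}{2}\,\frac{h\,w}{u^2\sqrt S}.\label{model}
\end{equation}

Fix a circle $|u|=\rho<1/M$. Continue $z_e$ and $z_o$ along the real axis to this circle and then once round it. Frobenius solutions at a simple zero of $F$ depend analytically on the coefficients. So on the circle $uz_e$ and $uz_o$, suitably normalised, differ by $O(\eta^2)$ from the corresponding solutions $w_e$ and $w_o$ of (\ref{model}). We may therefore work modulo $\eta^2$.

If the second equation in (\ref{model}) is replaced by $\zeta'=0$, these solutions are $w_e=1$ and $w_o=\psi$, where
$$
\psi(u)=\int_u^{1/(M-\eta)}\frac{v\,dv}{h\sqrt S},\qquad X(\eta)=\psi(0).
$$
Write $S_0=1-M^2u^2$ and $X_0=X(0)$. Restoring the second equation changes $\zeta/w$ by
\begin{equation}
\frac{\eta}{2w(u)^2}\int_u^{1/M}\frac{h\,w^2\,dv}{v^2\sqrt{S_0}},\label{ricc}
\end{equation}
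as one sees by differentiating $w\,\delta\zeta-\zeta\,\delta w$.

At $\eta=0$ the integrand is even near the origin, so it has no residue there. To first order, both solutions are therefore holomorphic for $|u|\le\rho$. With $\hat w=w/w(0)$ they have the form
$$
\hat w=1+\tfrac12\eta u+\gamma u^2+\cdots,\qquad \frac\zeta w=\frac{\eta}{2u}+2\gamma+O(u).
$$
Since $\int_u^{1/M}dv/(v^2\sqrt{S_0})=1/u+O(u)$, formula (\ref{ricc}) yields
$$
2\gamma_e=-\frac\eta2\int_0^{1/M}\frac{1-h}{u^2\sqrt{S_0}}\,du,\qquad
2\gamma_o=-\frac1{X(\eta)}-\frac\eta2\int_0^{1/M}\frac{1-h\psi^2/X_0^2}{u^2\sqrt{S_0}}\,du .
$$

By assumption $Y$ is a combination of $z_e^2$ and $z_o^2$. It is holomorphic inside the circle, so $\oint uY\,du=0$. This fixes the combination: after rescaling,
$$Y=(\hat w_e^2-\hat w_o^2)/u^2+O(\eta^2).$$
The estimate holds on the circle, and hence inside it by the maximum principle.

Put $\bar w=(\hat w_e+\hat w_o)/2$. Reduction of order expresses $\hat w_e-\hat w_o$ in terms of $\bar w$. It shows that, modulo $\eta^2$, $Y$ is a multiple of
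$$
\frac{2\bar w^2}{u^2}\int_0^u\frac{v\,dv}{h\sqrt S\,\bar w^2}
=1+\Big(\frac{q+M^2-M\eta}{4}+\frac{\gamma_e+\gamma_o}{2}\Big)u^2+\cdots,
$$
the multiplier being $1/X_0+O(\eta)$.

Let $J>0$ be the mean of $u^2/(1-u^2)$ over $(0,1/M)$ with weight $u/(h\sqrt{S_0})$. Integrating the identity
$$
-\Big(\frac{\sqrt{S_0}}{h}\Big)'=\frac{u}{h\sqrt{S_0}}\Big(M^2-q+\frac{ql^2u^2}{1-u^2}\Big)
$$
gives
\begin{equation}
1/X_0=M^2-q+ql^2J.\label{ident}
\end{equation}
As $u_0=O(\eta^2)$, we conclude that at $u_0$
\begin{equation}
q-\frac{Y''}{Y}=\tfrac12ql^2J-\eta\Psi+O(\eta^2),\label{global}
\end{equation}
where, with all quantities taken at $\eta=0$,
\begin{equation}
\Psi=-\frac M2+\frac{\partial_\eta X}{2X_0^2}
-\frac14\int_0^{1/M}\frac{2-h-h\psi^2/X_0^2}{u^2\sqrt{S_0}}\,du .\label{Psi}
\end{equation}

\paragraph{Comparison.}
Equations (\ref{local}) and (\ref{global}) hold for all small $\eta<0$. Thus $\mathcal T\equiv0$ requires
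\begin{align}
qJ(3M+s)(M-s)&=2s^2,\label{c0}\\
D\Psi&=q\mu-l^2s-\tfrac32\mu ql^2J.\label{c1}
\end{align}
For $s=0$ and $q\ne0$, (\ref{c0}) is false. This settles the connection with torsion.

Now let $s\ne0$ and $q\ge3s^2$. We have two lower bounds:
$$J>\frac{2}{3M^2},\qquad l^2J>1-\frac{M^2}{q}.$$
The first holds because $1/h$ is increasing and the mean of $u^2$ with weight $u/\sqrt{S_0}$ is $2/(3M^2)$. The second follows from (\ref{ident}) and $X_0>0$. By the first bound, (\ref{c0}) forces $0<(3M+s)(M-s)<M^2$. This leaves two possibilities.

\medskip
i. $(\sqrt3-1)M<s\le1$. Then $q>3M^2/2$, so $l^2J>1/3$. Also
$$(3M+s)(M-s)\ge(3M+1)(M-1)\ge2l^2 .$$
The left side of (\ref{c0}) therefore exceeds $2s^2$, a contradiction.

\medskip
ii. $-3M<s<-(1+\sqrt3)M<-2.7M$. Then $q>21M^2$ and $l^2J>20/21$. Using (\ref{c0}) to rewrite the term $l^2s$ in (\ref{c1}), we get
$$
2(3M+s)\Psi=q\Big[1-l^2J\Big(2+\frac{3M}{2s}\Big)\Big]
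<q\Big[1-\frac{20}{21}\cdot\frac{13}{9}\Big]<-\frac{3q}{8}.
$$
Since $0<2(3M+s)<0.6M$, it follows that $\Psi<-5q/(8M)$.

On the other hand $\partial_\eta X\ge0$, because the integrand in
$$
X(\eta)=\int_0^1\frac{v\,dv}{(M-\eta)^{3/2}\,h\big(\frac{v}{M-\eta}\big)\sqrt{(1-v)(M-\eta+Mv)}}
$$
increases with $\eta$. Moreover $\psi/X_0\ge\sqrt{S_0}$, since equality holds for $h=1$ and $1/h$ is increasing. With Bernoulli's inequality $h\ge1-qu^2/2$, this gives
$$2-h-h\psi^2/X_0^2\le2(1-h)+M^2u^2\le(q+M^2)u^2 .$$
Hence (\ref{Psi}) implies
$$\Psi\ge-\frac M2-\frac{\pi(q+M^2)}{8M}>-\frac{q}{2M},$$
again a contradiction.

\medskip
So for $s\le1$ the zeros of $\mathcal T$ are isolated. Condition (\ref{crit}) holds for all $u_0$ slightly below $u_m$ outside a discrete set.

\paragraph{The case $s>1$.}
Here $q\ge3s^2>2$. The scalar field repels particles from $u=1$, and we use a loop on the inner side of a circular orbit. Take $L<0$ and put $\delta=L^{-2}$ and $\beta=E/|L|$.

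At $\delta=0$ the function $P/L^2$ is the cubic that governs equatorial Kerr null geodesics. For the value of $\beta$ belonging to the retrograde photon orbit, it has a non-degenerate double zero $u_0$ and is positive on $(u_0,1]$. Also $l\beta<1$, since otherwise it would have no positive zero. Its $\beta$-derivative is positive, so the implicit function theorem continues the double zero to small $\delta>0$, with $\beta=\beta(\delta)$. This orbit is a saddle-centre, because $\delta\nu^2\ge1-l^2\beta^2>0$.

Put $x=1-u$ and $\sigma=(s-1)/2$. Below, $C$ denotes constants independent of $\delta$. Near $x=0$ we can write $Q/L^2=Q_*(1-\chi)$. Here $Q_*$ and $\chi/(\delta x^{1-s})$ are smooth and positive, uniformly in $\delta$. For a small fixed $x_*$, the function $x^\sigma\chi$ has negative derivative on $(0,x_*]$. Hence there is a simple turning point $x_1$, which tends to $0$ with $\delta$, and on $[x_1,x_*]$
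$$\chi\le(x_1/x)^\sigma,\qquad \delta W\le C/x,\qquad \delta|N|\le Cx^{q-1}.$$

Rescale $\lambda$ by $|L|$, so that (\ref{nve}) reads $\ddot z+\delta Nz=0$. Move its origin to the inward passage through $x_*$, and let $\lambda_1$ be the turning time. Since $|\dot x|\le Cx^{q/2}$ and $q>2$, we have $\lambda_1\to\infty$ as $\delta\to0$. Also
$$d\lambda\le Cx^{-q/2}\big(1-(x_1/x)^\sigma\big)^{-1/2}|dx|,$$
which gives
$$
\lambda(x)\le Cx^{1-q/2},\qquad \int_{\lambda(x)}^{\lambda_1}(1+\lambda)\,\delta|N|\,d\lambda\le Cx .
$$
Gronwall's inequality now gives $|y|\le C(1+\lambda)$. So the variation of $\dot y$ on $[\lambda_0,\lambda_1]$ tends to zero as $\lambda_0\to\infty$, uniformly in $\delta$.

The same estimates hold for the limiting equation at $\delta=0$, with $x_1=0$ and $\lambda_1=\infty$. That equation therefore has real solutions asymptotic to $1$ and to $\lambda$. The real and imaginary parts of its solution $y$ are independent, so $\dot y$ has a limit $c\ne0$.

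Being a Frobenius solution at $u_0$, $y$ can be normalised to depend continuously on $\delta$ on bounded intervals. It follows that $\dot y(\lambda_1)\to c$ and $y(\lambda_1)/\lambda_1\to c$ as $\delta\to0$. At the turning point, therefore,
$$\frac1{\lambda_1}\frac{d|y|^2}{d\lambda}\to2|c|^2>0,$$
and (\ref{crit}) holds for all small $\delta>0$.

\paragraph{Apsidal shifts and constants of motion.}
In every case we have obtained a hyperbolic periodic orbit of the $(r,\theta)$ motion with a transverse homoclinic orbit. Both lie in a compact part of the exterior, on a level of the geodesic Hamiltonian with rest mass close to 1. Rescaling the momenta restores unit mass. By transversality the configuration persists for an open set of $(E,L)$.

Two classical consequences of a transverse homoclinic orbit now apply \cite{shil,moser}. First, for some $n_0$, every doubly infinite sequence of integers $n_j\ge n_0$ is realised by a nearby orbit that makes $n_j$ circuits of the periodic orbit between its $j$th and $(j+1)$th homoclinic excursions. Second, any analytic first integral is constant on the level set near the periodic orbit.

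Each excursion contains one apsis near $u_1$. We call the motion between two consecutive such apsides a radial cycle. Let $\alpha$ be the magnitude of the azimuth swept in one period of the periodic orbit; it is positive because $\Omega\ne0$. During a cycle, the distance from the periodic orbit is bounded by the sum of two geometric sequences, one decaying from each end. The azimuth swept in the cycle therefore has magnitude $\alpha n_j$, up to a uniformly bounded error.

For an analytic first integral independent of $t$ and $\varphi$, the second consequence makes its differential dependent on those of the rest mass, $E$ and $L$ on an open set. By analyticity it is dependent everywhere. We have proved the following result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<|l|<M$ and $A\ne0$. For the connection with torsion assume $q\ne0$, that is, $\omega\ne-3/2$. For the Levi-Civita connection assume $q\ge3A^2/4$, which holds for every $\omega\ge0$. Then:}

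\emph{(a) For a non-empty open set of $(E,L)$, the $(r,\theta)$ motion of timelike autoparallels has a hyperbolic periodic orbit with a transverse homoclinic orbit, and hence a horseshoe of bounded orbits.}

\emph{(b) For each such $(E,L)$ there are positive constants $\alpha$, $C$ and $n_0$ with the following property. Given any integers $n_j\ge n_0$, $j\in\mathbb Z$, some bounded autoparallel with these values of $E$ and $L$ sweeps azimuths $\Delta\varphi_j$ in its successive radial cycles with}
$$\big|\,|\Delta\varphi_j|-\alpha n_j\big|\le C .$$
\emph{In particular, some bounded orbits have no mean apsidal shift per cycle.}

\emph{(c) Every real-analytic first integral on the exterior phase space of future timelike momenta that is independent of $t$ and $\varphi$ is functionally dependent on the rest mass, $E$ and $L$. Thus no stationary axisymmetric Killing tensor, of any rank, supplies a fourth constant of motion.}

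\medskip
The hypothesis $A\ne0$ is necessary, since $A=0$ gives the Kerr geometry. In that case $q=s=0$, $X_0=M^{-2}$ and $\partial_\eta X=(1+\pi/4)M^{-3}$, and the integral in (\ref{Psi}) equals $\pi M/2$. Hence $\Psi=0$, and both (\ref{c0}) and (\ref{c1}) are satisfied, as Carter's constant requires. If also $l\to0$, then (\ref{shift}) reduces to the Schwarzschild series
$$\frac{\varepsilon}{2\pi}=\frac{3M^2}{L^2}+\frac{15M^2(E^2-1)}{4L^2}+\frac{105M^4}{4L^4}+\cdots .$$

\section{Conclusion}

The two laws of motion give different perihelion shifts for equatorial orbits in the Kerr Brans-Dicke geometry. These are given exactly by (\ref{exact}) and in the weak field by (\ref{shift}). Away from the equator, and for $\omega\ge0$, any non-zero scalar charge produces bounded chaotic motion under either law. No formula in terms of the constants of motion can therefore give the shift for all bounded orbits.

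The chaotic orbits found here pass through the strong field region and stay close to the equatorial plane. We have not estimated how much of phase space they occupy. The static and extremal limits, $l=0$ and $|l|=M$, are not covered. For the Levi-Civita connection with $\omega<0$, the proof still applies when $s\le1$ and (\ref{c0}) fails, and when $s>1$ and $q>2$.

\end{document}
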